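\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\f}{\widetilde{f}}
\newcommand{\x}{\widetilde{x}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}
\newcommand{\head}[1]{\medskip\noindent{\sc #1:}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Kneading Rigidity for Systems of Monotone Functions]{Kneading Rigidity for Systems of Monotone Functions on the Real Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
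\keywords{Kneading theory, topological conjugacy, monotone maps}
\subjclass[2020]{37B10, 37C15, 37E05}

\begin{abstract}
We find a necessary and sufficient condition for a finite family of strictly monotone functions on the real line to be determined by its kneading sequence. We also weaken the separability hypothesis in the classification theorem of Araujo and Zamudio Espinosa, and we show that an expansive family is determined among expansive families exactly when its forward critical orbit is dense where the domains overlap. Finally, we obtain a Borel linearizing measure under a sharp growth condition.
\end{abstract}

\maketitle

\section{Introduction}

A multimodal map without wandering intervals, periodic attractors or intervals of periodic points is determined, up to topological conjugacy, by the itineraries of its turning points. This is one of the basic facts of the kneading theory of Milnor and Thurston; see \cite{MT} and \cite[Chapter II]{dMvS}. The aim of this paper is to decide when the kneading sequence determines a \emph{system}, that is, a family $\F=\{f_1,\ldots,f_n\}$ of continuous strictly monotone functions $f_i\colon I_i\to\R$ on compact intervals which may overlap. The endpoints of the $I_i$ are called turning points.

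For single-valued maps with a discontinuity, Hubbard and Sparrow \cite{HS} classified expansive Lorenz maps by their kneading sequences. Kneading determinants were developed for weighted piecewise monotone maps by Rugh and Tan \cite{RT}, and for families of local homeomorphisms of the line by Baladi and Ruelle \cite{BR}. The classification problem for systems was treated by Araujo and Zamudio Espinosa \cite{AZ}, whose work is our starting point. Their Theorem 1.1 states that if two systems \emph{both} satisfy a separability hypothesis, then they are combinatorially equivalent exactly when they have the same kneading sequence. Under a further assumption, which we call the gap property, they obtain a topological conjugacy. Their examples show that some hypothesis is needed. We determine exactly what must be assumed of one system when nothing is assumed of the other.

Let $P$, $Q$ and $C$ be the forward, backward and full orbits of the set of turning points. Each point of $C$ has the form $f_g(c)$, where $c$ is a turning point and $f_g$ is the composition given by a reduced word $g$ in the maps and their inverses. We call the closed interval between $f_g(c)$ and $f_h(c')$ \emph{transverse} if $g$ and $h$ do not end in the same letter, so that the two points are not reached by the same last move. A transverse interval may be a single point. We say that $\F$ is \emph{tight} if
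\[
\text{every transverse interval meets both } P \text{ and } Q.
\]
We say that $\F$ has the \emph{gap property} if every bounded component of $\R\setminus\cl(C)$ has its endpoints in $C$. As in \cite{AZ}, systems being compared have the same domains and orientations. Our main result is the following.

\begin{thm}\label{thm:A}
Let $\F$ be any system.
\begin{enumerate}[{\rm (1)}]
\item Every system with the same kneading sequence as $\F$ is combinatorially equivalent to $\F$ if and only if $\F$ is tight.
\item Suppose that $\F$ has the gap property. Every system with the gap property and the same kneading sequence is topologically conjugate to $\F$, on the closures of the full critical orbits, if and only if $\F$ is tight. In that case every system with the same kneading sequence, with or without the gap property, is semiconjugate to $\F$ on these closures.
\end{enumerate}
\end{thm}

Less is needed when a hypothesis is placed on both systems. We call $\F$ \emph{weakly separable} if every non-degenerate transverse interval meets $Q$, and also meets $P$ in case the words $g,h$ involve only inverse maps. This follows from tightness, and it follows from the separability hypothesis. The latter requires \emph{every} non-degenerate closed interval with endpoints in $C$ to meet $Q$, whereas a tight system can have $Q$ finite and $C$ dense in an interval. The next theorem therefore strictly contains \cite[Theorem 1.1]{AZ}.

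\begin{thm}\label{thm:B}
Two weakly separable systems are combinatorially equivalent if and only if they have the same kneading sequence. If both have the gap property, this is also equivalent to topological conjugacy on the closures of the full critical orbits.
\end{thm}

The counterparts of the multimodal maps of the first paragraph are the \emph{expansive} systems, those for which $I=\cl(Q)$ is an interval containing all the images $f_i(I_i)$. Within this class there is again an exact answer. It involves only $P$ and the overlap set $O=\bigcup_{i\neq j}\inte(I_i\cap I_j)$.

\begin{thm}\label{thm:C}
Let $\F$ be expansive.
\begin{enumerate}[{\rm (1)}]
\item If $O\subset\cl(P)$, then every system with the same kneading sequence is semiconjugate to $\F$ on $I$, and every expansive one is conjugate to $\F$ on $I$.
\item If $O\not\subset\cl(P)$, then there is a family of expansive systems with the kneading sequence of $\F$, indexed by the increasing homeomorphisms of an interval, no two of which are combinatorially equivalent.
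\end{enumerate}
\end{thm}

We also sharpen the second theorem of \cite{AZ}. Let $\ell(m)$ be the number of words of length $m$ in $f_1,\ldots,f_n$ whose domain has non-empty interior, and let $s=\lim\ell(m)^{1/m}$. Let $\ell'_c(m)$ count those among these words whose domain has the turning point $c$ as an endpoint, and put $\ell'(m)=\sum_c\ell'_c(m)$. In \cite[Theorem 1.2]{AZ} a linearizing measure is obtained, on a $\sigma$-algebra depending on $\F$, when $s_0=\limsup\ell'(m)^{1/m}$ is smaller than $s$. We need no exponential gap, and our measure is defined on all Borel sets.

\begin{thm}\label{thm:D}
If $s>0$ and $\ell'(m)=o(s^m)$, then there is a Borel probability measure $\Lambda$ on $\R$ such that
\begin{equation}\label{eq:lin}
\Lambda(J)=\frac1s\sum_{i=1}^n\Lambda(f_i(J\cap I_i))
\end{equation}
for every Borel set $J$. The statement is false with $O(s^m)$ in place of $o(s^m)$.
\end{thm}

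Section \ref{sec:def} fixes the notation. Section \ref{sec:knead} contains the proofs of Theorems \ref{thm:A} and \ref{thm:B}. Theorem \ref{thm:C} is proved in Section \ref{sec:exp} and Theorem \ref{thm:D} in Section \ref{sec:meas}. Section \ref{sec:ex} compares the hypotheses by means of examples and gives an application to $\beta$-expansions.

\section{Basic definitions}\label{sec:def}

Our setting is that of \cite{AZ}. The intervals $I_i=[c_i^\ell,c_i^r]$ are non-degenerate. We write $[x,y]=[y,x]$ for the closed interval between $x$ and $y$, and $\lambda(x,y)\in\{-1,0,1\}$ for the sign of $y-x$. A second system $\tF=\{\f_1,\ldots,\f_n\}$ always has $\Dom(\f_i)=I_i$, with $\f_i$ oriented like $f_i$. Objects attached to it carry a tilde.

\head{Words} Let $G$ be the free group on $a_1,\ldots,a_n$, with identity $e$. A \emph{letter} is one of the $a_i^{\pm1}$, and $f_{a_i^{\pm1}}=f_i^{\pm1}$. For a reduced word $g=b_1\cdots b_m$ we put $|g|=m$ and $f_g=f_{b_m}\circ\cdots\circ f_{b_1}$, on its natural domain; $f_e$ is the identity of $\R$. The product of the orientations of the factors is $\sigma(g)=\pm1$. The set $S$ consists of $e$ and the words in $a_1,\ldots,a_n$, and $S^{-1}$ consists of their inverses.

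\head{Critical orbits} The sets $P$, $Q$, $C$ consist of the points $f_g(c)$, where $c\in\Dom(f_g)$ is a turning point and $g$ ranges over $S$, $S^{-1}$, $G$ respectively. In \cite{AZ} they are denoted by $\mathscr C_S$, $\mathscr C_{S^{-1}}$, $\mathscr C_G$. The turning points belong to $P\cap Q$. The set $C$ lies in the union of the intervals $I_i$ and $f_i(I_i)$ and contains their endpoints. Hence it has a minimum and a maximum, and $\cl(C)$, like $C$, is invariant under all the $f_i^{\pm1}$.

\head{Kneading sequence} The \emph{address} of $x$ is the list of the signs $\lambda(x,c)$ over all turning points $c$. Two systems have the \emph{same kneading sequence} if, for every turning point $c$ and every $g\in S$, the points $f_g(c)$ and $\f_g(c)$ are both undefined or have the same address.

\head{Equivalences} Let $K$ and $\widetilde K$ be invariant sets of $\F$ and $\tF$ which contain the turning points. Consider non-decreasing surjections $\varphi\colon\widetilde K\to K$ which fix the turning points and satisfy $\varphi\circ\f_i=f_i\circ\varphi$ on $\widetilde K\cap I_i$ for all $i$. Such a map is a \emph{semiconjugacy} if it is continuous, and a \emph{topological conjugacy} if it is a homeomorphism. It is a \emph{combinatorial equivalence} if it is a bijection from $\widetilde C$ to $C$. A bijective $\varphi$ automatically intertwines $\f_g$ and $f_g$, domains included, for all $g\in G$. So a conjugacy restricts to a combinatorial equivalence, and combinatorially equivalent systems have the same kneading sequence.

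\head{Separability} A word $g$ \emph{separates} $x$ and $y$ if exactly one of them is in $\Dom(f_g)$, or if both are and their images have different addresses. The \emph{separability hypothesis} of \cite{AZ} has two parts. First, any two distinct points of $C$ are separated by a word in $S$. Second, for $i\neq j$, any two distinct points $x\in f_i^{-1}(Q)$ and $y\in f_j^{-1}(Q)$ are separated by a word in $S^{-1}$.

\section{Kneading sequences}\label{sec:knead}

We first show that tightness and weak separability are sufficient. We then show by a perturbation that tightness is necessary, and finally we pass to the closures of the critical orbits. Throughout, we have to remember how a point of $C$ was reached.

\head{Marks} A \emph{mark} of $\F$ is a pair $\xi=(c,g)$, where $g\in G$ and $c\in\Dom(f_g)$ is a turning point. It \emph{lies at} the point $x_\xi=f_g(c)$. Its length, last letter and prefixes are those of $g$, and a mark counts as a prefix of itself. It is \emph{forward} if $g\in S$ and \emph{backward} if $g\in S^{-1}$. For a letter $b$, the pair $\xi b=(c,gb)$ is a mark exactly when $x_\xi\in\Dom(f_b)$, and then $x_{\xi b}=f_b(x_\xi)$. This holds whether or not $b$ cancels the last letter of $g$.

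\head{Transverse pairs} Two marks are \emph{transverse} unless both have positive length and the same last letter. The transverse intervals are the intervals $[x_\xi,x_\eta]$ of transverse pairs.

\head{Ends of a letter} The \emph{ends} of $a_i$ are the marks $(c_i^\ell,e)$ and $(c_i^r,e)$. The ends of $a_i^{-1}$ are $(c_i^\ell,a_i)$ and $(c_i^r,a_i)$. Thus the ends of $b$ are forward marks lying at the endpoints of $\Dom(f_b)$.

\begin{lem}\label{lem:free}
Let $L$ be an interval disjoint from $Q$, and let $g\in S$. If $L$ meets $\Dom(f_g)$, then $L\subset\Dom(f_g)$ and $f_g(L)$ is disjoint from $Q$. The same holds with $P$ and $S^{-1}$ in place of $Q$ and $S$. Consequently, the separability hypothesis implies weak separability.
\end{lem}

\begin{proof}
The first claim follows by induction on $|g|$, because $Q$ contains the endpoints of $I_i$ and $f_i^{-1}(Q)\subset Q$. For the second, $P$ contains the endpoints of $f_i(I_i)$ and $f_i(P\cap I_i)\subset P$. Hence, if a word of $S$ separates $x$ and $y$ then $[x,y]$ meets $Q$, and if a word of $S^{-1}$ does then $[x,y]$ meets $P$. It remains to note that in a transverse pair of backward marks either one mark lies at a turning point, or the marks lie in $f_i^{-1}(Q)$ and $f_j^{-1}(Q)$ with $i\neq j$.
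\end{proof}

Now consider two systems $\F$ and $\tF$. A mark is \emph{common} if it is a mark of both. Two marks $\xi,\eta$ are \emph{concordant} if they are common and
\[
\lambda(x_\xi,x_\eta)=\lambda(\x_\xi,\x_\eta).
\]
The systems are combinatorially equivalent exactly when all marks are common and all pairs are concordant, the equivalence being $\x_\xi\mapsto x_\xi$. Two rules follow from the definition.
\begin{enumerate}[{\rm (R1)}]
\item If $\xi,\eta,\xi b,\eta b$ are common, then $\xi,\eta$ are concordant if and only if $\xi b,\eta b$ are.
\item If $\zeta$ is concordant with both $\xi$ and $\eta$, and in one of the two systems it lies in the closed interval between them, then $\xi$ and $\eta$ are concordant.
\end{enumerate}

\begin{lem}\label{lem:step}
Let $b$ be a letter. Suppose that $\xi$ is concordant with the ends of $b$ and that $\xi b$ is a mark of one of the systems. Then $\xi b$ is common. Suppose moreover that $\eta$ is concordant with the ends of $b^{-1}$, and that $\eta b^{-1}$ either is not a mark or is concordant with $\xi$. Then $\xi b$ and $\eta$ are concordant.
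\end{lem}

\begin{proof}
The mark $\xi$ has the same position relative to the domain of $b$ in both systems, which gives the first claim. Likewise $\eta$ has the same position relative to the image of $b$ in both. If $\eta b^{-1}$ is not a mark, then in both systems $\eta$ lies outside this image and on the same side of it, while $\xi b$ lies inside. Otherwise apply (R1) to $\xi$ and $\eta b^{-1}$.
\end{proof}

The next lemma is \cite[Proposition 3.7]{AZ}.

\begin{lem}\label{lem:fb}
If $\F$ and $\tF$ have the same kneading sequence, then all forward and backward marks are common, and every backward mark is concordant with every forward mark.
\end{lem}

\begin{proof}
By hypothesis the forward marks are common and are concordant with the marks of length zero. Suppose that the backward mark $\xi$ is concordant with all forward marks, and that $\xi a_i^{-1}$ is a mark of one system. If $\eta$ is forward, then $\eta a_i$ is forward whenever it is a mark. By Lemma \ref{lem:step}, $\xi a_i^{-1}$ is common and concordant with $\eta$. The result follows by induction on the length.
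\end{proof}

\begin{prop}\label{prop:suff}
Let $\F$ and $\tF$ have the same kneading sequence. If $\F$ is tight, or if both systems are weakly separable, then they are combinatorially equivalent.
\end{prop}

\begin{proof}
Let $\xi,\eta$ be transverse common marks. If they lie at the same point in each system, they are concordant. Otherwise either hypothesis gives the following.
\begin{itemize}
\item[$(*)$] In one of the systems the closed interval between $\xi$ and $\eta$ contains a backward mark and, if $\xi$ and $\eta$ are backward, also a forward mark.
\end{itemize}
Call a mark \emph{good} if it is concordant with every backward mark. Forward marks are good by Lemma \ref{lem:fb}.

\smallskip\noindent{\sc Step 1:} \emph{Backward marks are good.} Given two backward marks, use (R1) to remove equal last letters until the pair is transverse. Then apply $(*)$, Lemma \ref{lem:fb} and (R2).

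\smallskip\noindent{\sc Step 2:} \emph{Two transverse good marks are concordant.} This follows from $(*)$ and (R2).

\smallskip\noindent{\sc Step 3:} \emph{If $\xi$ is good and $\xi a_i$ is a mark of one system, then $\xi a_i$ is good.} The ends of $a_i$ are backward, so they are concordant with $\xi$. A backward mark $\eta$ is concordant with the ends of $a_i^{-1}$, and $\eta a_i^{-1}$ is backward if it is a mark. Apply Lemma \ref{lem:step}.

\smallskip\noindent{\sc Step 4:} \emph{If $\xi$ is good and does not end in $a_i$, and $\xi a_i^{-1}$ is a mark of one system, then $\xi a_i^{-1}$ is good.} The ends of $a_i^{-1}$ are good and transverse to $\xi$, so they are concordant with $\xi$ by Step 2. Let $\eta$ be backward. It is concordant with the ends of $a_i$. If $\eta a_i$ is a mark, it is good by Steps 1 and 3, and it is either backward or ends in $a_i$. In the first case it is concordant with $\xi$ because $\xi$ is good, and in the second case by Step 2. Apply Lemma \ref{lem:step}.

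\smallskip
By induction on the length, every mark of either system is common and good. Any pair of marks reduces to a transverse pair by (R1), and is therefore concordant by Step 2.
\end{proof}

For the converse we change one of the functions on a suitable interval. Realizing a countable order on the line and perturbing the realization is a technique from the theory of orderable groups; compare \cite{Navas}. To make room for the perturbation we use a blow-up of Denjoy type.

\begin{lem}\label{lem:model}
Every system is combinatorially equivalent to
\begin{enumerate}[{\rm (a)}]
\item a system whose full critical orbit consists of isolated points, and to
\item a system with the gap property.
\end{enumerate}
\end{lem}

\begin{proof}
We embed $C$ in a countable, densely ordered set $X$ without endpoints. For (a), let $X=C\times\Q$ with the lexicographic order, and identify $C$ with $C\times\{0\}$. For (b), insert a copy of $\Q$ between any two consecutive points of $C$, one before $\min C$ and one after $\max C$.

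The function $f_i$ is a monotone bijection from $C\cap I_i$ to $C\cap f_i(I_i)$. Let it act by $t\mapsto\sigma(a_i)t$ on the rational coordinate. In both cases this extends it to a strictly monotone bijection from the closed interval of $X$ with endpoints $c_i^\ell,c_i^r$ onto the one with endpoints $f_i(c_i^\ell),f_i(c_i^r)$. By Cantor's theorem, $X$ is order isomorphic to a dense subset of $\R$, and we may arrange that each turning point goes to its original position. The bijections then extend continuously to a system, whose full critical orbit is the copy of $C$ and which is equivalent to $\F$.

In (a), the point $(x,0)$ is the only point of this copy between $(x,-1)$ and $(x,1)$. In (b), a bounded complementary component of the closure of the copy contains a point of $X\setminus C$. That point lies between two consecutive points of $C$, and these must be the endpoints of the component.
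\end{proof}

\head{Free intervals} An open interval is \emph{free} if it is disjoint from $P$ or disjoint from $Q$. A free interval contains no turning point.

\begin{lem}\label{lem:pert}
Let $J$ be free, let $\psi$ be an increasing homeomorphism of $\R$ equal to the identity outside $J$, and let $b$ be a letter. The system $\tF$ obtained by replacing $f_b$ with $\psi\circ f_b$ has the same kneading sequence as $\F$.
\end{lem}

\begin{proof}
The modified function is $\f_i=\psi\circ f_i$ if $b=a_i$, and $\f_i=f_i\circ\psi^{-1}$ if $b=a_i^{-1}$. Its domain is $I_i$, since $\psi$ fixes the turning points. If $J\cap P=\emptyset$, then $\f_i=f_i$ on $P\cap I_i$ and the forward orbits of the turning points do not change.

Suppose that $J\cap Q=\emptyset$. Write $x\approx y$ if $x=y$ or $[x,y]\cap Q=\emptyset$. This is an equivalence relation, equivalent points have the same address, and $\psi(x)\approx x$ for all $x$. By Lemma \ref{lem:free} each $f_k$ preserves the relation. Hence $x\approx y$ and $x\in I_k$ imply $y\in I_k$ and $f_k(x)\approx\f_k(y)$. By induction on $|g|$, for $g\in S$ the points $f_g(c)$ and $\f_g(c)$ are both undefined or are equivalent.
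\end{proof}

The difficulty in using this lemma is that a mark may pass through the modified part of $f_b$ many times and in both directions, so the effects may cancel. The next proof finds a pair of marks on which $\psi$ acts exactly once.

\begin{prop}\label{prop:nec}
If $\F$ is not tight, then some system with the same kneading sequence is not combinatorially equivalent to $\F$.
\end{prop}

\begin{proof}
The hypothesis and the conclusion are invariant under combinatorial equivalence. By Lemma \ref{lem:model}(a) we may therefore assume that every point of $C$ is isolated in $C$. Then every closed interval with endpoints in $C$ which misses $P$ or misses $Q$ is contained in a free interval. In particular, some transverse pair lies in a free interval. Let $m$ be the least integer such that some free interval contains a transverse pair of marks of length at most $m$, and fix such an interval $J$. All marks in $J$ have positive length.

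Let $\eta$ be a shortest mark in $J$. One member of the transverse pair has a last letter $b$ different from the last letter of $\eta$. Take a shortest mark in $J$ which ends in $b$, and write it as $\xi b$, without cancellation. Then $\xi$ has length less than $m$ and does not end in $b^{-1}$.

Call a mark \emph{safe} if it has no prefix $\zeta$ of either of the following kinds:
\begin{enumerate}[{\rm (i)}]
\item $\zeta$ ends in $b$ and $x_\zeta\in J$;
\item $\zeta$ ends in $b^{-1}$ and $x_{\zeta b}\in J$.
\end{enumerate}
A safe mark never uses the part of $f_b^{\pm1}$ which is modified in Lemma \ref{lem:pert}. It is therefore a mark of the modified system, lying at the same point. The mark $\eta$ is safe, because it does not end in $b$ and none of its proper prefixes lies in $J$.

\smallskip\noindent{\sc Claim:} \emph{There is a safe mark $\theta$ such that $\theta b$ is a mark lying in $J$.}

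\smallskip
If $\xi$ is safe, take $\theta=\xi$. Suppose it is not. By the choice of $\xi b$, the mark $\xi$ has no prefix of kind (i), so it has a prefix $\zeta$ of kind (ii). The marks $\zeta$ and $\xi$ are transverse, and both have length less than $m$. By the minimality of $m$, the interval $L=[x_\zeta,x_\xi]$ meets both $P$ and $Q$. Since $f_b$ maps both endpoints of $L$ into $J$, we have $L\subset\Dom(f_b)$ and $f_b(L)\subset J$. If $J$ misses $P$, let $\theta$ be a forward mark in $L$. Otherwise $J$ misses $Q$, and we let $\theta$ be a backward mark in $L$. In either case no prefix of $\theta$ lies in $J$, so $\theta$ is safe. This proves the claim.

\smallskip
Both $x_{\theta b}$ and $x_\eta$ belong to the open interval $J$. Choose $\psi$ as in Lemma \ref{lem:pert} so that it sends $x_{\theta b}$ to $x_\eta$ if these points differ, and moves $x_{\theta b}$ if they coincide. The modified system has the same kneading sequence, and it satisfies $\x_{\theta b}=\psi(x_{\theta b})$ and $\x_\eta=x_\eta$. Thus $\theta b$ and $\eta$ are not concordant.
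\end{proof}

To pass to closures we use an elementary fact. Let $A,B$ be compact intervals, and let $\varphi$ be a non-decreasing map from a subset of $A$ containing the endpoints onto a dense subset of $B$. Then $y\mapsto\sup\{\varphi(z):z\leq y\}$ extends $\varphi$ to a non-decreasing map $A\to B$, which has no jumps and so is continuous and onto. It is injective if $\varphi$ is injective and has dense domain.

\begin{lem}\label{lem:ext}
If $\F$ has the gap property, every combinatorial equivalence $\varphi\colon\widetilde C\to C$ extends to a semiconjugacy $\cl(\widetilde C)\to\cl(C)$. If $\tF$ also has the gap property, the extension is a conjugacy.
\end{lem}

\begin{proof}
Extend $\varphi$ affinely between any two consecutive points of $\widetilde C$. By the gap property of $\F$, the range is now dense in the convex hull of $C$. So $\varphi$ extends to a continuous non-decreasing map between the convex hulls, and this map sends $\cl(\widetilde C)$ onto $\cl(C)$. The equation $\varphi\circ\f_i=f_i\circ\varphi$ passes to $\cl(\widetilde C\cap I_i)=\cl(\widetilde C)\cap I_i$. If $\tF$ has the gap property, the affine extension has dense domain, and the final map is injective.
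\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Theorem \ref{thm:A}(1) follows from Propositions \ref{prop:suff} and \ref{prop:nec}. Proposition \ref{prop:suff} and Lemma \ref{lem:ext} give Theorem \ref{thm:B}, and also the assertions of Theorem \ref{thm:A}(2) for tight $\F$. If $\F$ is not tight, Proposition \ref{prop:nec} provides an inequivalent system with the same kneading sequence. By Lemma \ref{lem:model}(b) it can be chosen with the gap property. It is not conjugate to $\F$, because a conjugacy would restrict to a combinatorial equivalence.
\end{proof}

\section{Expansive systems}\label{sec:exp}

In this section $\F$ is expansive. Since $Q\subset\bigcup I_i$ and $Q$ contains the turning points, we have $I=\bigcup I_i$. The endpoints of $I$ are turning points, so $I$ is invariant under every system with the same kneading sequence.

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
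Let $\tF$ have the same kneading sequence. We claim that two backward marks $\xi,\eta$ with $x_\xi\neq x_\eta$ are concordant. By (R1) we may assume that they are transverse. Then $[x_\xi,x_\eta]$ either contains a turning point or is contained in $O$. In both cases it meets $P$, and the claim follows from Lemma \ref{lem:fb} and (R2).

It follows that $\varphi(\x_\xi)=x_\xi$, for $\xi$ backward, is a well defined non-decreasing map from $\widetilde Q$ onto $Q$. Since $Q$ is dense, it extends to a continuous non-decreasing surjection $\varphi\colon I\to I$, which fixes the turning points.

Suppose that $\varphi(\f_i(y))<f_i(\varphi(y))$ for some $y\in I_i$. Choose a backward mark $\eta$ with $x_\eta$ strictly between these numbers. Then
\[
\f_i(y)<\x_\eta\quad\text{and}\quad x_\eta<f_i(\varphi(y)).
\]
As $\eta$ is concordant with the ends of $a_i^{-1}$, these inequalities force $\zeta=\eta a_i^{-1}$ to be a mark. If $f_i$ is increasing they give $y<\x_\zeta$ and $\varphi(\x_\zeta)<\varphi(y)$, and if $f_i$ is decreasing they give the reverse of both. Either way the monotonicity of $\varphi$ is contradicted. The inequality $\varphi(\f_i(y))>f_i(\varphi(y))$ is excluded in the same way. So $\varphi$ is a semiconjugacy.

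Now let $\tF$ be expansive, and suppose that $\varphi$ is constant on some open interval. Choose a shortest backward mark $\xi$ such that $\varphi$ is constant on a neighborhood $U$ of $\x_\xi$ in $I$. If $\x_\xi$ were not a turning point, then $\xi$ would end in some $a_i^{-1}$ with $\x_\xi\in\inte(I_i)$, and $\varphi$ would be constant near the shorter mark $\xi a_i$. So $\x_\xi$ is a turning point $c$. Take a backward mark $\eta$ with $\x_\eta\in U\setminus\{c\}$. Then $x_\eta=\varphi(\x_\eta)=c$, contrary to Lemma \ref{lem:fb}. Hence $\varphi$ is a homeomorphism.
\end{proof}

An arbitrary perturbation on a free interval might destroy expansivity. For part (2) we therefore first straighten one branch on each component of $I\setminus\cl(P)$, in such a way that the remaining branches can be chosen at will.

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Put $K=\cl(P)$, and call the components of $I\setminus K$ \emph{$P$-gaps}. We have $f_i(K\cap I_i)\subset K$. A $P$-gap $V$ which meets $I_i$ is contained in it. Then $f_i(V)$ is an open interval with endpoints in $K$, so it either is a $P$-gap or meets $P$. Follow a point of $V\cap Q$ on its way to a turning point, and stop the first time the image of $V$ is not a $P$-gap. This gives $g\in S$ with $V\subset\Dom(f_g)$ and $f_g(V)\cap P\neq\emptyset$. Let $d(V)\geq1$ be the least length of such a word, and let $a_{i(V)}$ be the first letter of a shortest one.

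Define $F\colon I\setminus K\to I$ as follows. It maps each $P$-gap $V$ homeomorphically onto $f_{i(V)}(V)$, with the orientation of $f_{i(V)}$. If $d(V)>1$, it is affine on $V$; in this case $F(V)$ is a $P$-gap and $d(F(V))<d(V)$. If $d(V)=1$, it sends the midpoint of $V$ to a point of $P$ and is affine on each half of $V$.

\smallskip\noindent{\sc Claim:} \emph{The set $E=\bigcup_{k\geq0}F^{-k}(P)$ is dense in $I$.}

\smallskip
Suppose that an open interval $U\subset I$ misses $E$. Then each $F^k(U)$ is an open interval contained in a $P$-gap $V_k$. The ratio of lengths $|F^k(U)|/|V_k|$ is unchanged from $k$ to $k+1$ when $d(V_k)>1$. When $d(V_k)=1$ it is at least doubled, because $F^k(U)$ lies in one half of $V_k$ and the image of that half contains $V_{k+1}$. The second case occurs infinitely often. This is impossible, since the ratio is at most $1$, and the claim is proved.

\smallskip
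Call a system $\tF$ \emph{adapted} if $\f_i=f_i$ on $K\cap I_i$ for all $i$, and $\f_{i(V)}=F$ on every $P$-gap $V$. Its forward marks lie at the same points as those of $\F$. So it has the same kneading sequence and the same images.

We show that an adapted system is expansive. Given an open interval $U\subset I$, take the least $k$ such that $U$ meets $F^{-k}(P)$. Each of $U,\ldots,F^{k-1}(U)$ lies in a $P$-gap, so there is $g\in S$ with $U\subset\Dom(\f_g)$ such that $U_1=\f_g(U)$ contains a point $p\in P$. In the same way, some $\f_h$ with $h\in S$ maps a point of $U_1\setminus\{p\}$ into $P$. Suppose that $U$ misses $\widetilde Q$. By Lemma \ref{lem:free}, $\f_h$ is defined on all of $U_1$, and the interval $\f_h(U_1)$ misses $\widetilde Q$. But this interval contains two distinct points of $P$. There is a point of $Q$ between them, and hence by Lemma \ref{lem:fb} a point of $\widetilde Q$. This contradiction shows that $\widetilde Q$ is dense in $I$.

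Each point of $E$ is the position of one and the same mark in all adapted systems. A combinatorial equivalence between two adapted systems therefore fixes the dense set $E$ pointwise. Being increasing, it is the identity, and by continuity the two systems are equal.

Finally, since $O\not\subset K$, some $P$-gap $V_0$ is contained in $I_j$ for an index $j\neq i(V_0)$. An adapted system may be taken equal to $f_j\circ\psi$ on $V_0$ in its $j$-th branch, for any increasing homeomorphism $\psi$ of $V_0$. This gives the required family.
\end{proof}

\section{The linearizing measure}\label{sec:meas}

We first solve \eqref{eq:lin} with a finitely additive measure on a doubled line. We then show that no mass accumulates at the endpoints of the images, which allows us to return to $\R$. Assume that $s>0$. The sequence $\ell(m)$ is submultiplicative, so $\ell(m)\geq s^m$.

\head{Half-points} Let $\wh\R=\{x^+,x^-:x\in\R\}$. For $A=[u,v]$ with $u\leq v$, put
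\[
\wh A=\{x^+:u\leq x<v\}\cup\{x^-:u<x\leq v\}.
\]
For $g\in S$ write $D_g=\Dom(f_g)$ and $R_g=\Img(f_g)$. The rule $f_g(x^\pm)=f_g(x)^{\pm\sigma(g)}$ defines a bijection $\wh D_g\to\wh R_g$, compatible with composition. Functions on $\R$ are regarded also as functions on $\wh\R$.

\head{The operator $\LL$} On the bounded functions on $\wh\R$, with the supremum norm, define
\[
\LL\phi(y)=\sum_{i\,:\,y\in\wh R_{a_i}}\phi(f_i^{-1}(y)).
\]
Then $\LL^m1(y)$ is the number of words $g\in S$ of length $m$ with $y\in\wh R_g$. Put $\rho(m)=\|\LL^m1\|=\|\LL^m\|$ and $r=\lim\rho(m)^{1/m}$. Since $\rho(m)\leq\ell(m)$, we have $r\leq s$.

\begin{lem}\label{lem:rs}
If $\ell'(m)=o(s^m)$, then $r=s$.
\end{lem}

\begin{proof}
We split words as in \cite[Lemma 4.7]{AZ}. Let $d$ be a word counted by $\ell(m)$, where $m\geq1$, and let $x$ be the left endpoint of $D_d$. Write $d=hg$, where $h$ is the longest prefix with $x\in\inte(D_h)$, and let $a_i$ be the first letter of $g$. Then $c=f_h(x)$ is an endpoint of $I_i$ and is interior to $R_h$, and $g$ is counted by $\ell'_c(|g|)$. It follows that $\ell(m)\leq\sum_{k<m}\rho(k)\ell'(m-k)$, and hence
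\[
1\leq\sum_{k=0}^{m-1}\frac{\rho(k)}{s^k}\cdot\frac{\ell'(m-k)}{s^{m-k}}.
\]
If $r<s$, the right side tends to $0$ by dominated convergence, a contradiction.
\end{proof}

The next lemma is a standard fact about positive operators \cite{KR}. We include the short proof.

\begin{lem}\label{lem:mu}
If $r=s$, there is a positive linear functional $\mu$ on the bounded functions on $\wh\R$ with $\mu(1)=1$ and $\mu\circ\LL=s\mu$.
\end{lem}

\begin{proof}
For $0<t<1/s$ put $u_t=\sum_{m\geq0}t^m\LL^m1$. Then $t\LL u_t=u_t-1\leq(1-\|u_t\|^{-1})u_t$. Iterating and using $u_t\geq1$, we get $ts\leq1-\|u_t\|^{-1}$. So $\|u_t\|\to\infty$ as $t\to1/s$. Choose $y_t$ with $u_t(y_t)\geq\|u_t\|/2$, and set
\[
\mu_t(\phi)=\frac1{u_t(y_t)}\sum_{m\geq0}t^m\LL^m\phi(y_t).
\]
These functionals are positive, $\mu_t(1)=1$, and $\mu_t(\phi)-t\mu_t(\LL\phi)=\phi(y_t)/u_t(y_t)\to0$. Any weak-$*$ cluster point as $t\to1/s$ is as required.
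\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Take $\mu$ from Lemmas \ref{lem:rs} and \ref{lem:mu}, and write $\mu(A)$ for $\mu(1_A)$. The operator $\LL$ annihilates every function vanishing on $\bigcup\wh I_i$, so $\mu$ is carried by this bounded set. By the Riesz theorem there is a Borel probability measure $\Lambda$ with $\int\phi\,d\Lambda=\mu(\phi)$ for all bounded continuous $\phi$ on $\R$.

For a half-point $y=x^\pm$ put $A_\ve=[x,x\pm\ve]$ and $w(y)=\lim_{\ve\downarrow0}\mu(\wh A_\ve)\in[0,1]$. For fixed $g$ and small $\ve$, the set $\wh A_\ve$ is contained in $\wh D_g$ if $y\in\wh D_g$, and is disjoint from it otherwise. Hence $\mu\circ\LL^m=s^m\mu$ gives
\begin{equation}\label{eq:w}
s^mw(y)=\sum_{g\in S,\ |g|=m,\ y\in\wh D_g}w(f_g(y)).
\end{equation}

Let $Z$ be the set of endpoints of the intervals $f_i(I_i)$. We claim that $w(z^+)=w(z^-)=0$ for all $z\in Z$. Let $Y$ consist of the inner half-points $f_i((c_i^\ell)^+)$ and $f_i((c_i^r)^-)$, for $1\leq i\leq n$. Take $y\in Y$, arising from $f_i$ and lying over $z$. If $|g|=m$ and $y\in\wh D_g$, then $a_ig$ is counted in $\ell'(m+1)$. So $s^mw(y)\leq\ell'(m+1)$ for all $m$, and $w(y)=0$. By \eqref{eq:w}, $w$ also vanishes on all forward images of $Y$.

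Now let $y'$ be the other half-point over $z$, and consider a word $g$ in the sum \eqref{eq:w} for $y'$. Suppose that $y\notin\wh D_g$, so that $z$ is an endpoint of $D_g$. Let $h$ be the longest prefix of $g$ with $z\in\inte(D_h)$, and let $a_j$ be the next letter. Then $f_h(z)$ is an endpoint of $I_j$ and $f_h(y')\in\wh I_j$. Thus $f_{ha_j}(y')\in Y$, and the term of $g$ vanishes. The remaining words satisfy $y\in\wh D_g$, so there are at most $\ell'(m+1)$ of them. Hence $w(y')=0$, which proves the claim.

Let $\phi$ be bounded and continuous on $\R$, and let $\Phi=\sum_i(\phi\circ f_i^{-1})1_{f_i(I_i)}$. Choose continuous functions $\chi_k\colon\R\to[0,1]$ which vanish near $Z$ and equal $1$ at distance at least $1/k$ from $Z$. The function $\chi_k\Phi$ is continuous and coincides on $\wh\R$ with $\chi_k\LL\phi$. So $\int\chi_k\Phi\,d\Lambda=\mu(\chi_k\LL\phi)$. By the claim, $\int(1-\chi_k)\,d\Lambda=\mu(1-\chi_k)\to0$. Therefore
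\[
\int\Phi\,d\Lambda=\mu(\LL\phi)=s\int\phi\,d\Lambda.
\]
The left side is the integral of $\phi$ against the finite Borel measure $J\mapsto\sum_i\Lambda(f_i(J\cap I_i))$. This measure is thus $s\Lambda$, which is \eqref{eq:lin}.

For the last assertion take $f_1(x)=x/3$ and $f_2(x)=(x+2)/3$ on $[0,1]$. Here $s=2$ and $\ell'(m)=2\cdot2^m$. The images are disjoint, so \eqref{eq:lin} with $J=\R$ would give $1\leq1/2$.
\end{proof}

\section{Examples and applications}\label{sec:ex}

\subsection{A tight system which is not separable}
Let $f_1(x)=x/2$ and $f_2(x)=(x+1)/2$ on $[0,1]$, and let $f_3(x)=x+1$ on $[\frac12,1]$. Then $Q=\{0,\frac12,1\}$, while $C$ consists of the dyadic rationals in $[0,1]\cup[\frac32,2]$. The separability hypothesis fails, since $[\frac18,\frac14]$ misses $Q$.

Two different images meet only at $\frac12$, and inverse maps send turning points to turning points. By induction, a mark ending in an inverse letter lies at a turning point. So the marks in $(0,\frac12)$, $(\frac12,1)$ and $[\frac32,2]$ end in $a_1$, $a_2$ and $a_3$ respectively. Every transverse interval therefore contains a turning point, and the system is tight.

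\subsection{A separable system which is not tight}
Let $\alpha\in(0,1)$ be irrational, let $f_1(x)=x+\alpha$ on $[0,1-\alpha]$, and let $f_2(x)=x+\alpha-1$ on $[1-\alpha,1]$. The set $Q$ is dense and the domains meet in one point, so the separability hypothesis holds. But $f_1(0)=f_2(1)=\alpha\notin Q$, so $\{\alpha\}$ is a transverse interval missing $Q$. By Theorem \ref{thm:A}, the conclusion of \cite[Theorem 1.1]{AZ} fails if separability is assumed for only one of the two systems.

\subsection{A tight system with total overlap}
Let $f_1(x)=2x$ on $[0,\frac12]$ and $f_2(x)=2x-1$ on $[\frac12,1]$. We construct an increasing homeomorphism $f_3$ of $[0,1]$ such that $\{f_1,f_2,f_3\}$ is tight. Form a graph on $(0,1)$ by joining each $x\neq\frac12$ to $2x\bmod1$. The component of $\frac12$ and the components of irrational numbers are countable trees.

Start with the component $X$ of $\frac12$. Let $f_3(\frac12)$ be a point with dense forward orbit under doubling, and add its component to $X$. At each later step, take a point of $X$ at which $f_3$ or $f_3^{-1}$ is undefined. Give it an irrational value outside $X$ which preserves monotonicity, and add the component of this value to $X$. If every point is eventually treated in both directions, we obtain an increasing bijection of a countable dense set $X$, which extends to $[0,1]$.

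Each step attaches a tree by one edge, so the graph of the three maps on $X$ is a tree. We have $C=X\cup\{0,1\}$, and the points $0$ and $1$ are joined to $X$ only at $\frac12$. A mark describes a path without backtracking from a turning point. So the last letter of a mark at $x\in X\setminus\{\frac12\}$ depends only on $x$, and every degenerate transverse interval is a turning point. The other transverse intervals meet $P$ and $Q$, since both sets are dense.

\subsection{Expansions in a non-integer base}
For $1<\beta<2$, let $\F_\beta$ consist of $f_1(x)=\beta x$ on $[0,\frac1{\beta(\beta-1)}]$ and $f_2(x)=\beta x-1$ on $[\frac1\beta,\frac1{\beta-1}]$. The domains overlap and cover $I=[0,\frac1{\beta-1}]$. The system is expansive, because by Lemma \ref{lem:free} an open interval in $I$ missing $Q$ would have arbitrarily long images.

The set $P$ contains the orbit of $1=f_1(1/\beta)$ under $x\mapsto\beta x\bmod1$. By a theorem of Schmeling \cite{Sch}, this orbit is dense in $[0,1]$ for Lebesgue almost every $\beta$. Applying $f_1$ repeatedly then gives $\cl(P)=I$. So, by Theorem \ref{thm:C}, for almost every $\beta$ every expansive system with the kneading sequence of $\F_\beta$ is conjugate to $\F_\beta$. For the golden mean, on the other hand, $P=\{0,1/\beta,1,\beta\}$, and the kneading sequence is shared by a continuum of pairwise non-conjugate expansive systems.

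\subsection{The growth condition}
Let $f_1(x)=2x$ and $f_2(x)=x/2$, both on $[-1,1]$. Then $\ell(m)=2^m$. The points $\pm1$ lie in $D_g$ exactly when no proper prefix of $g$ has more letters $a_1$ than $a_2$. Hence $\ell'(m)=4\binom{m-1}{\lfloor(m-1)/2\rfloor}$, which is of order $2^m/\sqrt m$. So the hypothesis of Theorem \ref{thm:D} holds although $s_0=s=2$. Unlike the conditions in Theorems \ref{thm:A} and \ref{thm:C}, that hypothesis is not necessary: the rotation above has $s=1$ and $\ell'(m)\geq1$, and Lebesgue measure on $[0,1]$ satisfies \eqref{eq:lin}.

\end{document}
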